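\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newcommand{\ps}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pfa}{\mathsf{PFA}}
\newcommand{\gch}{\mathsf{GCH}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\seq}{\subseteq}
\newcommand{\dom}{\operatorname{dom}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{remark}[definition]{Remark}
\newtheorem{question}[definition]{Question}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
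\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title[A Short Consistency Proof for $\pfa_\Phi(X)$]{Forcing Axioms for Posets
Preserving the Lindel\"of Property or Countable Tightness: A Short Consistency Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gilton showed, from a supercompact cardinal, how to force the Proper Forcing
Axiom for the posets which keep a given space Lindel\"of, or countably tight,
while the space retains that property. We give a short, self-contained proof of
his theorem, for the same forcing. It consists of one amalgamation lemma and one
induction with no successor or limit cases. The induction yields properness and
both preservation results together, and it does not use the $\gch$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A forcing axiom extends the Baire category theorem: it says that, for each poset
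in some class, any $\aleph_1$-many dense sets are met by a single filter. The
Proper Forcing Axiom, $\pfa$, does this for the proper posets. When there is an
object that one wishes to keep, such as a Souslin tree, it is natural to admit
only those proper posets which preserve it. A consistency proof for the
restricted axiom then has two parts:
\begin{enumerate}
\item a proof that a long iteration of the admitted posets is proper and
preserves the object, and
\item Baumgartner's reflection argument, using a supercompact cardinal and a
Laver function (\cite{Laver}; see \cite[Chapter 31]{Jech}).
\end{enumerate}
The second part hardly varies, so the difficulty lies in the first.

For Souslin trees, Miyamoto (\cite{Miyamoto}) carried out the first part with
countable supports. Neeman (\cite{Neeman}) later found a way of iterating proper
posets with finite supports, developing Todor\v{c}evi\'c's method of models as
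side conditions (\cite{Todorcevic}). Venturi (\cite{Venturi}) proved a
preservation theorem for Souslin trees under Neeman's iteration. Guzm\'an and
Todor\v{c}evi\'c (\cite{GT}) applied the iteration to entangled sets and gave
another proof that it is proper.

On the topological side, the use of elementary submodels to preserve the
Lindel\"of property and countable tightness goes back to Dow (\cite{Dow}).
Strongly proper posets preserve both properties, by work of Gilton and
Holshouser (\cite{GH}); the Lindel\"of case is due independently to Marun
(\cite{Marun}). See \cite{LHM} for more recent results.

Gilton (\cite{Gilton}) brought these two lines together. Given a space $X$ with
a property $\Phi$, he defined the axiom $\pfa_\Phi(X)$ and a Neeman iteration
$\ps_\Phi(X)$, and he proved the following under the $\gch$
(\cite[Theorems 7.3 and 8.3]{Gilton}).

\begin{theorem}\label{theorem:main}
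Let $\theta$ be supercompact, let $\Phi$ be ``Lindel\"of'' or ``countably
tight'', and let $X$ be a space of size $<\theta$ satisfying $\Phi$. Then
$\ps_\Phi(X)$ is proper, preserves that $X$ satisfies $\Phi$, and forces
$\pfa_\Phi(X)$.
\end{theorem}

The proof in \cite{Gilton}, which is the only earlier one that we know, treats
each property by an induction with four cases. The base case uses \cite{GH}. One
successor case uses a dense embedding into a two-step iteration involving an
auxiliary side conditions poset, along with a preservation theorem for that
poset. The limit case and the other successor case have their own amalgamation
arguments. Neeman's properness theorem is used as an input.

We need none of these ingredients, because of two observations. First, a generic
filter meeting a dense set, a cover containing a neighborhood of each point, and
a set accumulating at a point are all instances of one notion: a set meeting
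every member of a ground model family. Thus one statement covers properness and
both preservation results. Second, the stage to which we apply the induction
hypothesis can be read off from the condition at hand. It is the last transitive
node $H(\al)$ below the countable model under consideration, together with the
poset used at $\al$. With this choice it is irrelevant whether the length of the
iteration is a successor or a limit. From the literature we use only Laver
functions and textbook facts about proper forcing.

Several ideas are borrowed. The poset and the elementary facts in Section
\ref{Section:poset} are Neeman's, as adapted by Gilton. Projecting to an earlier
stage, while remembering a finite part of the side condition, is a device found
in \cite{Neeman}, \cite{Venturi} and \cite{Gilton}. Our projected name and our
way of inserting nodes are modeled on the proofs of
\cite[Propositions 7.1 and 7.2]{Gilton}, which are the arguments closest to ours.

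Section \ref{Section:background} gives the definitions and the common
reformulation of the two properties. Section \ref{Section:poset} describes the
poset, and Section \ref{Section:amalgamation} proves the amalgamation lemma.
Section \ref{Section:consistency} contains the induction and the proof of Theorem
\ref{theorem:main}. We close with some comments in Section \ref{Section:comments}.

\section{Background Definitions}\label{Section:background}

Let $\ka$ be a large regular cardinal, $N\prec H(\ka)$ countable, and $\R\in N$ a
poset. A condition is \emph{$(N,\R)$-generic} if it forces that $\dot G\cap N$
meets every dense set belonging to $N$. We call $\R$ \emph{proper for $N$} if each
condition in $N$ has an $(N,\R)$-generic extension. It is \emph{proper} if this
holds for club many $N$, or equivalently, when $\ka$ is large enough, for all $N$
containing $\R$. We use the following standard facts (see \cite{Abraham}):
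\begin{itemize}
\item if $G$ is generic for $\R$, then $N[G]\prec H(\ka)[G]=H(\ka)^{V[G]}$;
\item an $(N,\R)$-generic condition forces that $N[\dot G]\cap V=N$;
\item if $\dot\Q\in N$, $r$ is $(N,\R)$-generic, and $r$ forces that $\dot u$ is
$(N[\dot G],\dot\Q)$-generic, then $\la r,\dot u\ra$ is
$(N,\R\ast\dot\Q)$-generic.
\end{itemize}

A space is \emph{Lindel\"of} if its open covers have countable subcovers. It is
\emph{countably tight} if a point in the closure of a set always lies in the
closure of some countable subset. Throughout, $\Phi$ is one of these two
properties and $(X,\tau)$ is a space satisfying $\Phi$. In a generic extension,
$X$ carries the topology with base $\tau$.

\begin{definition}[\cite{Gilton}]
A poset \emph{preserves $\Phi$} if it forces that $X$ satisfies $\Phi$. The axiom
$\pfa_\Phi(X)$ states that whenever $\Q$ is proper and preserves $\Phi$, any
$\aleph_1$-many dense subsets of $\Q$ are met by a filter on $\Q$.
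\end{definition}

\begin{definition}
Let $\cF$ be a family of nonempty sets. A set $E$ \emph{meets} $\cF$ if
$E\cap F\neq\emptyset$ for all $F\in\cF$. We call $\cF$ \emph{reflecting} if every
set which meets $\cF$ has a countable subset which meets $\cF$.
\end{definition}

For $x\in X$, let $\tau_x:=\{U\in\tau:x\in U\}$. The \emph{test families} are the
following members of $V$:
\begin{itemize}
\item every family $\{D\}$ with exactly one member $D\neq\emptyset$;
\item the family $\{\tau_x:x\in X\}$, if $\Phi$ is ``Lindel\"of'';
\item the families $\tau_x$ for $x\in X$, if $\Phi$ is ``countably tight''.
\end{itemize}

\begin{lemma}\label{lemma:test}
In any generic extension, $X$ satisfies $\Phi$ iff every test family is
reflecting.
\end{lemma}
\begin{proof}
A family with one member is always reflecting. Since $\tau$ is a base, the
Lindel\"of property can be checked on subsets of $\tau$, and such a subset covers
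$X$ iff it meets $\{\tau_x:x\in X\}$. Likewise, $x$ is in the closure of $E\seq X$
iff $E$ meets $\tau_x$.
\end{proof}

\section{The Poset and its Basic Features}\label{Section:poset}

\begin{assumption}
$\theta$ is supercompact, $(X,\tau)\in H(\theta)$, and $J:\theta\to H(\theta)$ is a
Laver function. That is (\cite{Laver}), for each set $x$ and all large enough
$\lambda$ there is an elementary $j:V\to V'$ with critical point $\theta$ such
that $j(\theta)>\lambda$, $V'$ is closed under $\lambda$-sequences, and
$j(J)(\theta)=x$.
\end{assumption}

For $\al\leq\theta$, let $\cH_\al:=(H(\al),\in,J\res\al,\{(X,\tau)\})$. Let $Z^*$
be the set of $\al<\theta$ of uncountable cofinality with $\cH_\al\prec\cH_\theta$.
For such $\al$, the set $H(\al)$ has size $\al$ and contains all of its countable
subsets. The \emph{transitive nodes} are the sets $H(\al)$ for $\al\in Z^*$, and
the \emph{small nodes} are the countable elementary submodels of $\cH_\theta$.

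A \emph{chain} is a finite sequence of nodes, each an element of the next. Ranks
increase along a chain, so we identify it with its set of nodes. A \emph{side
condition} is a chain which is closed under intersections.

\begin{lemma}[Neeman]\label{lemma:nodes}\hfill
\begin{enumerate}
\item If $M$ is a small node and $W$ is a transitive node, then $M\cap W$ is a
small node and $M\cap W\in W$.
\item Suppose that $K$ precedes $L$ in a chain. If $L$ is transitive, or if no
transitive node lies strictly between them, then $K\in L$.
\item A chain $s$ is a side condition provided that $L\cap W\in s$ whenever
$L\in s$ is small, $W\in s$ is transitive, and $W\in L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A Laver function is onto $H(\theta)$, since $j(x)=x$ for $x\in H(\theta)$. So
$\cH_\theta$ has a definable well-order, and an intersection of elementary
submodels is elementary. Also $M\cap W$ is a countable subset of $W$.

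(2) Go down the chain from $L$, using the transitivity of $L$ or the fact that a
countable element of a node is a subset of it.

(3) Let $K$ precede $L$; we show $K\cap L\in s$ by induction on the position of
$L$. We may assume $K\not\seq L$. By (2), $L$ is small and the last transitive
node $W$ before $L$ exists and satisfies $K\seq W\in L$. Then
$K\cap L=K\cap(L\cap W)$, and both $K$ and $L\cap W$ are nodes of $s$ preceding
$L$.
\end{proof}

For $\al\in Z^*$, let $\varphi(\al)$ be the least cardinal such that $\al$ and
$J(\al)$ belong to $H(\varphi(\al))$.\footnote{In \cite{Gilton} only $J(\al)$ is
mentioned, which gives the same cardinal unless $J(\al)\in H(\al)$. The bound
serves to cut the names down to a set. We make $\varphi(\al)>\al$ explicit so that
names given by the maximal principle, which \cite{Gilton} also uses, are available
below the bound.} It is regular, and it is less than the next element of $Z^*$.

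Here is the poset $\ps=\ps_\Phi(X)$ of \cite[Definition 4.2]{Gilton}. The
definition is by recursion. We write $\ps\res\al$ for $\ps\cap H(\al)$ and
$\dot G_\al$ for the name of its generic filter. Call $\al\in Z^*$ \emph{active} if
$\ps\res\al$ forces that $J(\al)$ is a poset which preserves $\Phi$ and is proper
for $M[\dot G_\al]$ for every small node $M$ with $\al\in M$. An
\emph{$\al$-name} is a $(\ps\res\al)$-name in $H(\varphi(\al))$ which is forced to
be a condition in $J(\al)$.

\begin{definition}\label{def:poset}
A condition in $\ps$ is a pair $p=\la s_p,f_p\ra$ such that:
\begin{enumerate}
\item $s_p$ is a side condition;
\item $f_p$ is a function, and each $\al\in\dom(f_p)$ is active, satisfies
$H(\al)\in s_p$, and is sent to an $\al$-name;
\item if $\al\in\dom(f_p)$, $M\in s_p$ is small, and $\al\in M$, then
$p\res\al:=\la s_p\cap H(\al),f_p\res\al\ra$ forces that $f_p(\al)$ is
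$(M[\dot G_\al],J(\al))$-generic.
\end{enumerate}
We set $q\leq p$ if $s_q\supseteq s_p$, $\dom(f_q)\supseteq\dom(f_p)$, and
$q\res\al\Vdash f_q(\al)\leq f_p(\al)$ for all $\al\in\dom(f_p)$.
\end{definition}

On conditions $p$ with $H(\al)\in s_p$, the map $p\mapsto p\res\al$ goes into
$\ps\res\al$, preserves the order, and satisfies $p\leq p\res\al$. We also allow
$\al=0$: here $H(0)=\emptyset$, $p\res 0$ is the empty condition, and $\ps\res 0$ is
the trivial poset. Note that $\ps\res\theta=\ps$.

\begin{lemma}\label{lemma:basic}
Let $\al\in Z^*$.
\begin{enumerate}
\item Suppose that $J(\al)$ names a poset. Let $K\prec H(\chi)$ be countable,
where $\chi\geq\theta$ is regular and $\al,\ps\res\al,J(\al)\in K$. Then genericity
and properness for $K[\dot G_\al]$ in $J(\al)$ depend only on
$K\cap H(\varphi(\al))$.
\item $\ps\res\al$ is the poset obtained by reading the definition of $\ps$ with
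$\cH_\al$ in place of $\cH_\theta$. Hence it belongs to every small node which
contains $\al$.
\item Let $\al$ be active, $\dot u$ an $\al$-name, and $M_0\in\dots\in M_{n-1}$
small nodes containing $\al$ and $\dot u$. Then some $\al$-name is forced to extend
$\dot u$ and to be generic for every $M_i[\dot G_\al]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Both $\ps\res\al$ and $J(\al)$ lie in $H(\varphi(\al))$, so each name for an
element or a subset of $J(\al)$ is forced equal to a name in $H(\varphi(\al))$. If
the first name is in $K$, then the second can be found in $K$.

(2) We use induction on $\al$. The nodes belonging to $H(\al)$ are exactly the
nodes defined from $\cH_\al$. Whether $\ga<\al$ is active can be tested on these
nodes alone: by (1) and the induction hypothesis, a small node $M$ containing
$\ga$ may be replaced by $M\cap H(\al)$.

(3) In $V[G_\al]$, each $M_i[G_\al]$ belongs to the next. Extend $\dot u[G_\al]$
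successively to a generic condition for each $M_i[G_\al]$, choosing it inside
$M_{i+1}[G_\al]$ when $i+1<n$. Now apply the maximal principle.
\end{proof}

\section{The Amalgamation Lemma}\label{Section:amalgamation}

The next lemma strengthens the bottom of a condition and, at the same time, puts
small nodes on top of it.

\begin{lemma}\label{lemma:amalgamation}
Let $t\in\ps$, and suppose that $\al=0$ or $H(\al)\in s_t$. Let
$M_0\in\dots\in M_{n-1}$, where $n\geq 0$, be small nodes which have $t$ as an
element. Let $r\leq t\res\al$ in $\ps\res\al$, and if $\al>0$, assume that
$M_i\cap H(\al)\in s_r$ for all $i<n$.

Then there is $q\leq t$ with $q\res\al=r$ and $M_0,\dots,M_{n-1}\in s_q$, which
belongs to every transitive node containing $t$ and the $M_i$. If
$\al\in\dom(f_t)$, we may take $f_q(\al)$ to be any $\al$-name which $r$ forces to
extend $f_t(\al)$ and to be generic for every $M_i[\dot G_\al]$.
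\end{lemma}
\begin{proof}
List the nodes of $s_r$, then those of $s_t\setminus H(\al)$, and then
$M_0,\dots,M_{n-1}$. Directly before each transitive node $W\in s_t$ of height
greater than $\al$, insert
$$
M_0\cap W,\ \dots,\ M_{n-1}\cap W.
$$
Call the result $s_q$. It includes $s_t$, because $s_t\cap H(\al)\seq s_r$. It is a
chain: we have $s_r\seq H(\al)$ and $s_t\seq M_i$, so the predecessor of $W$ in
$s_t$, if any, lies in $M_0\cap W$, while $M_i\cap W$ lies in $W$ and in $M_{i+1}$.

Each small $L\in s_q\setminus s_r$ is a node of $s_t$, or is some $M_i$ or
$M_i\cap W$. Inspecting these three forms, we see:
\begin{enumerate}
\item[$(*)$] if $W'\in s_t\setminus H(\al)$ is transitive and precedes $L$, then
$L\cap W'\in s_q$.
\end{enumerate}
Indeed, $L\cap W'$ is either in $s_t$ or equal to some $M_i\cap W'$, and the latter
was inserted or, if $W'=H(\al)$, is in $s_r$ by assumption. In particular, when
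$\al>0$ we have $L\cap H(\al)\in s_r$. So for $W'\in s_r$ we get
$L\cap W'=(L\cap H(\al))\cap W'\in s_r$. As $s_r$ is itself closed under
intersections, Lemma \ref{lemma:nodes}(3) shows that $s_q$ is a side condition.

Let $f_q$ agree with $f_r$ below $\al$. For each $\ga\in\dom(f_t)\setminus\al$, use
Lemma \ref{lemma:basic}(3) to choose a $\ga$-name $f_q(\ga)$ which is forced to
extend $f_t(\ga)$ and to be generic for every $M_i[\dot G_\ga]$. At $\ga=\al$, use
the prescribed name instead, if there is one.

We check Definition \ref{def:poset}(3) by induction on $\ga\in\dom(f_q)$. The
earlier instances show that $q\res\ga$ is a condition, and that it extends
$t\res\ga$ if $\ga\geq\al$. Let $L\in s_q$ be small with $\ga\in L$. If $\ga<\al$,
then $L\cap H(\al)\in s_r$, and we apply Lemma \ref{lemma:basic}(1) and the fact
that $r$ is a condition. If $\ga\geq\al$, then $L\notin s_r$. For $L\in s_t$, we use
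that $q\res\ga$ forces $f_q(\ga)\leq f_t(\ga)$ and that $t$ is a condition. For $L$
equal to $M_i$ or $M_i\cap W$, we use the choice of $f_q(\ga)$ and Lemma
\ref{lemma:basic}(1). Thus $q$ is a condition, and it has the stated properties by
construction.
\end{proof}

The case $n=0$ and the case $\al=0$, $n=1$ give two facts from \cite{Neeman}.

\begin{corollary}\label{cor:special}
Let $\be\in Z^*\cup\{\theta\}$ and $p\in\ps\res\be$.
\begin{enumerate}
\item If $H(\al)\in s_p$, then every extension of $p\res\al$ in $\ps\res\al$ is
compatible with $p$ in $\ps\res\be$.
\item If $M\in H(\be)$ is a small node and $p\in M$, then there is $q\leq p$ in
$\ps\res\be$ with $M\in s_q$.
\end{enumerate}
\end{corollary}

\section{The Consistency of \texorpdfstring{$\pfa_\Phi(X)$}{PFA(X)}}
\label{Section:consistency}

\subsection{The Induction}

Fix a large regular $\ka>2^\theta$. Call $N$ \emph{suitable} if it is a countable
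elementary submodel of $H(\ka)$ containing $\theta$, $J$, $(X,\tau)$ and $\ps$.
Then $N\cap H(\be)$ is a small node belonging to $H(\be)$, for each
$\be\in Z^*\cup\{\theta\}$.

\begin{proposition}\label{prop:induction}
Let $\be\in Z^*\cup\{\theta\}$. Whenever $N$ is suitable, $\be\in N$,
$p\in\ps\res\be$ and $N\cap H(\be)\in s_p$, the following hold:
\begin{enumerate}
\item if $\cF\in N$ is a test family and $\dot E\in N$ is a $(\ps\res\be)$-name
which is forced to meet $\cF$, then $p$ forces that $\dot E\cap N$ meets $\cF$;
\item $p$ is $(N,\ps\res\be)$-generic.
\end{enumerate}
Moreover, $\ps\res\be$ is proper and preserves $\Phi$.
\end{proposition}
\begin{proof}
We argue by induction on $\be$. It is enough to prove (1). Item (2) is the case in
which $\dot E$ names the generic filter and $\cF=\{D\}$ for a dense $D$. Next, given
a condition, a test family $\cF$, and a name $\dot E$ for a subset of $\bigcup\cF$
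meeting $\cF$, we can put them and $\be$ into a suitable $N$, and then add
$N\cap H(\be)$ to the condition by Corollary \ref{cor:special}(2). So (2) gives
properness, and (1) and Lemma \ref{lemma:test} give preservation, as $N$ is
countable.

Fix $N$, $\cF$ and $\dot E$, and let $M:=N\cap H(\be)$. The hypothesis on $p$ passes
to its extensions. Hence it suffices, given $p\in\ps\res\be$ with $M\in s_p$ and
given $F\in\cF$, to find
\begin{equation}\tag{$\dagger$}
e\in F\cap N\text{ and }t\in N\cap(\ps\res\be)\text{ such that }
t\Vdash\check e\in\dot E\text{ and $t$ is compatible with }p.
\end{equation}

We may assume that $s_p$ has no transitive node after $M$. For if $H(\ga)$ is the
first one, then any $t$ as in $(\dagger)$ for $p\res\ga$ lies in $M\seq H(\ga)$. So
$t$ and $p\res\ga$ have a common extension in $\ps\res\ga$, and this is compatible
with $p$ by Corollary \ref{cor:special}(1).

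Let $H(\al)$ be the last transitive node of $s_p$, and let $\al=0$ if there is none.
Then $\al<\be$, $\dom(f_p)\seq\al+1$, and
$$
s_p=(s_p\cap H(\al))\cup a\cup\{M_0,\dots,M_{n-1}\},
$$
where $M=M_0\in\dots\in M_{n-1}$ are small and $a$ consists of the nodes of
$s_p\setminus H(\al)$ which precede $M$. By Lemma \ref{lemma:nodes}(2), $a\seq M$.
Thus $a$ and $\al$ belong to $N$.

If $\al\in\dom(f_p)$, define
\begin{gather*}
C:=\{t\in\ps\res\be:a\seq s_t\text{ and }\al\in\dom(f_t)\},\\
\R:=(\ps\res\al)\ast J(\al),\qquad \pi(t):=\la t\res\al,f_t(\al)\ra,
\end{gather*}
where the second coordinates in $\R$ are $\al$-names. Otherwise, omit the second
coordinates: let $C:=\{t\in\ps\res\be:a\seq s_t\}$, $\R:=\ps\res\al$ and
$\pi(t):=t\res\al$. Either way, $\pi:C\to\R$ preserves the order, $C$ contains all
extensions of $p$ in $\ps\res\be$, and $C$, $\R$ and $\pi$ belong to $N$.

\medskip
\noindent\textbf{Claim 1:} $\R$ preserves $\Phi$, and $\pi(p)$ is $(N,\R)$-generic.

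\smallskip
\noindent\emph{Proof of Claim 1:} This is trivial for $\al=0$. Otherwise
$N\cap H(\al)=M\cap H(\al)$ is a node of $p\res\al$. By induction, $\ps\res\al$
preserves $\Phi$ and $p\res\al$ is $(N,\ps\res\al)$-generic. If $\al\in\dom(f_p)$,
then $J(\al)$ is forced to preserve $\Phi$. Also $p\res\al$ forces that $f_p(\al)$
is generic for $M[\dot G_\al]$, and hence for $N[\dot G_\al]$ by Lemma
\ref{lemma:basic}(1). \hfill$\blacksquare$(Claim 1)

\medskip
Let $G$ be $V$-generic for $\R$ with $\pi(p)\in G$. Define
\begin{align*}
A&:=\{\la e,t\ra\in(\textstyle\bigcup\cF)\times C:
t\Vdash_{\ps\res\be}\check e\in\dot E\},\\
E'&:=\{e:\text{there is $t$ with }\la e,t\ra\in A\text{ and }\pi(t)\in G\}.
\end{align*}
Then $A\in N$ and $E'\in N[G]$.

\medskip
\noindent\textbf{Claim 2:} $E'$ meets $\cF$.

\smallskip
\noindent\emph{Proof of Claim 2:} Work in $V$, and let $F'\in\cF$ and
$\rho\leq\pi(p)$. Lemma \ref{lemma:amalgamation}, with no small nodes to add, gives
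$q\leq p$ in $\ps\res\be$ with $\pi(q)=\rho$. Extend $q$ to some $t$ which forces a
particular $e\in F'$ into $\dot E$. Then $\la e,t\ra\in A$ and $\pi(t)\leq\rho$. The
claim follows by density. \hfill$\blacksquare$(Claim 2)

\medskip
By Claim 1 and Lemma \ref{lemma:test}, $\cF$ is reflecting in $V[G]$. By
elementarity, $N[G]$ contains a countable subset of $E'$ which meets $\cF$, and this
set is included in $N[G]$. So there is $e\in F\cap E'\cap N[G]$. By elementarity
again, there is $t\in N[G]$ with $\la e,t\ra\in A$ and $\pi(t)\in G$. Claim 1 gives
$N[G]\cap V=N$, so $e\in N$ and $t\in N\cap H(\be)=M_0$.

It remains to see that $t$ is compatible with $p$. Let $\rho$ be a common extension
of $\pi(t)$ and $\pi(p)$. Since $\rho\leq\pi(p)$, its part in $\ps\res\al$ has each
$M_i\cap H(\al)$ as a node (if $\al>0$), and forces its second coordinate (if any)
to be generic for each $M_i[\dot G_\al]$. Lemma \ref{lemma:amalgamation} therefore
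gives $q\leq t$ in $\ps\res\be$ with $\pi(q)=\rho$ and $M_0,\dots,M_{n-1}\in s_q$.
As $a\seq s_t$, all three parts of $s_p$ are included in $s_q$. As
$\dom(f_p)\seq\al+1$ and $\pi(q)\leq\pi(p)$, we conclude that $q\leq p$. This proves
$(\dagger)$.
\end{proof}

\subsection{Completing the Proof}

What is left is the usual reflection argument.

\begin{proof}[Proof of Theorem \ref{theorem:main}]
By Proposition \ref{prop:induction} with $\be=\theta$, the poset $\ps$ is proper and
preserves $\Phi$. Suppose that $p$ forces that $\dot\Q$ and
$\la\dot D_\xi:\xi<\om_1\ra$ are a counterexample to $\pfa_\Phi(X)$. Since $\ps$
preserves $\Phi$, the trivial poset preserves $\Phi$ in every extension by $\ps$. So
we may assume that every condition forces $\dot\Q$ to be proper and to preserve
$\Phi$.

Take a large $\lambda=|V_\lambda|>\theta$ with $\dot\Q\in V_\lambda$, and take
$j:V\to V'$ as in the definition of a Laver function, with $j(J)(\theta)=\dot\Q$.
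Since $j$ is the identity on $H(\theta)$, we have $\theta\in j(Z^*)$, and Lemma
\ref{lemma:basic}(2) in $V'$ gives $j(\ps)\res\theta=\ps$. Since $V_\lambda\seq V'$,
the model $V'$ agrees that $\dot\Q$ is forced to be proper and to preserve $\Phi$.
Hence $\theta$ is active for $j(\ps)$. For any $\theta$-name $\dot u$, the pair
$$
p^+:=\la s_p\cup\{H(\theta)\},\ f_p\cup\{\la\theta,\dot u\ra\}\ra
$$
is a condition in $j(\ps)$ extending $p$, because none of its small nodes contains
$\theta$.

Let $G'$ be $V$-generic for $j(\ps)$ with $p^+\in G'$. By Lemma
\ref{lemma:amalgamation} in $V'$, with $n=0$, the map
$q\mapsto\la q\res\theta,f_q(\theta)\ra$ is a projection from $j(\ps)$ below $p^+$
to $\ps\ast\dot\Q$ below $\la p,\dot u\ra$. So $G'$ induces a filter
$G\ast H\in V'[G']$ on $\ps\ast\dot\Q$ which is generic over $V'$, and hence over
$V$. We have $p\in G$ and $j[G]=G\seq G'$, so $j$ extends to $j:V[G]\to V'[G']$.

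Write $\Q$ and $D_\xi$ for the interpretations by $G$. The restriction of $j$ to the
set of $\theta$-names is in $V'$, by closure, so $j\res\Q\in V'[G']$. Thus $j[H]$
generates in $V'[G']$ a filter on $j(\Q)$ which meets $j(D_\xi)$ for every
$\xi<\om_1$. As $\om_1$ is preserved and is below $\theta$, these sets make up the
whole sequence $j(\la D_\xi:\xi<\om_1\ra)$. By elementarity, $V[G]$ has a filter on
$\Q$ meeting every $D_\xi$. This contradicts the choice of $p$.
\end{proof}

\section{Comments and a Question}\label{Section:comments}

\begin{remark}
We did not need to know that $\theta$ becomes $\aleph_2$, but Neeman's argument for
this goes through using Corollary \ref{cor:special}. Let $p\in\ps$, and let $\dot h$
name a function from some $\mu<\theta$ into $\theta$. By closing off, find
$\al\in Z^*$ above $\mu$ with $p\in H(\al)$ such that, for each $\xi<\mu$, the
conditions forcing $\dot h(\xi)<\al$ are dense in $\ps\res\al$. Put $H(\al)$ and the
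next transitive node $H(\al')$ on top of $s_p$. By Corollary \ref{cor:special}(1),
the resulting condition forces that $\dot h$ is bounded by $\al$.

It also forces $|\al|\leq\aleph_1$. The small nodes of the generic filter between
$H(\al)$ and $H(\al')$ are linearly ordered by $\in$, so there are at most $\aleph_1$
of them. They cover $\al$ by density: apply Corollary \ref{cor:special}(2) in
$\ps\res\al'$, followed by Corollary \ref{cor:special}(1). Thus $\theta$ becomes
$\aleph_2$. Larger cardinals are preserved because $|\ps|=\theta$.
\end{remark}

\begin{remark}
Topology entered the proof only through Lemma \ref{lemma:test}. So ``$X$ satisfies
$\Phi$'' may be replaced throughout by ``every member of $\mathfrak F$ is
reflecting'', for any set $\mathfrak F\in H(\theta)$ of reflecting families. For
example, one can treat simultaneously fewer than $\theta$ spaces in $H(\theta)$,
some Lindel\"of and some countably tight.
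\end{remark}

The choice of $\al$ in Proposition \ref{prop:induction} depends on the finiteness of
the conditions, and we do not know whether the analogue of Miyamoto's theorem holds
here.

\begin{question}
Suppose that each iterand of a countable support iteration is forced to be proper
and to preserve $\Phi$. Must the iteration preserve $\Phi$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Abraham}
U. Abraham. Proper forcing. {\it Handbook of Set Theory}. Springer, 2010, 333--394.

\bibitem{Dow}
A. Dow. Two applications of reflection and forcing to topology. {\it General
Topology and its Relations to Modern Analysis and Algebra VI}. Heldermann, 1988,
155--172.

\bibitem{Gilton}
T. Gilton. Forcing axioms for proper posets preserving a topological property:
consistency results. arXiv:2501.18710 (2025).

\bibitem{GH}
T. Gilton and J. Holshouser. Preservation of topological properties by strongly
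proper forcings. arXiv:2408.02495 (2024).

\bibitem{GT}
O. Guzm\'an and S. Todor\v{c}evi\'c. The $P$-ideal dichotomy, Martin's axiom and
entangled sets. {\it Israel J. Math.} (2024), doi:10.1007/s11856-024-2651-8.

\bibitem{Jech}
T. Jech. {\it Set Theory}. Third edition, Springer, 2003.

\bibitem{LHM}
C. Lambie-Hanson and P. Marun. Preservation of some topological properties under
forcing. arXiv:2601.07624 (2026).

\bibitem{Laver}
R. Laver. Making the supercompactness of $\kappa$ indestructible under
$\kappa$-directed closed forcing. {\it Israel J. Math.} {\bf 29} (1978) 385--388.

\bibitem{Marun}
P. Marun. Spaces, Trees, and Labelled Sets. PhD thesis, Carnegie Mellon University,
2024.

\bibitem{Miyamoto}
T. Miyamoto. $\omega_1$-Souslin trees under countable support iterations.
{\it Fund. Math.} {\bf 142} (1993) 257--261.

\bibitem{Neeman}
I. Neeman. Forcing with sequences of models of two types. {\it Notre Dame J. Formal
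Logic} {\bf 55} (2014) 265--298.

\bibitem{Todorcevic}
S. Todor\v{c}evi\'c. A note on the proper forcing axiom. {\it Axiomatic Set Theory},
Contemp. Math. {\bf 31}, Amer. Math. Soc., 1984, 209--218.

\bibitem{Venturi}
G. Venturi. Preservation of Suslin trees and side conditions. {\it J. Symbolic
Logic} {\bf 81} (2016); arXiv:1407.4050.

\end{thebibliography}

\end{document}
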